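\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dh}{\mathcal{D}^{\mathrm{hor}}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ex}{\operatorname{Ex}}
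\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{The dual complex of log Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Y,\Delta)$ be a log canonical Calabi--Yau pair with a fibration $\pi\colon Y\to Z$. We prove that its dual complex is the join of the dual complexes of the base and of the general fibre, twisted by a finite monodromy group, whenever this join has the right dimension. It follows that the dual complex is a quotient of a sphere by a finite orthogonal group for dlt pairs on Mori fibre spaces with $\dim Z\le4$ or $\rho(Y)\le4$. The same holds, with no dlt or Picard number assumption, if base and fibre have dimension at most four and the fibre has maximal intersection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dual complex $\D(Y,\Delta)$ of a log canonical pair records how the divisors of discrepancy $-1$ meet on a log resolution. The pair is log Calabi--Yau, or logCY, if $Y$ is projective and $K_Y+\Delta\sim_\Q0$. Dual complexes of logCY pairs occur as links in the essential skeleta of Calabi--Yau degenerations. Koll\'ar and Xu asked whether they are always PL-homeomorphic to $\Sph^m/\Gamma$ for a finite group $\Gamma\subset\operatorname{O}_{m+1}(\R)$. They proved this when $\dim Y\le4$, and for snc pairs of dimension five \cite[Question 4, Proposition 5]{KX16}.

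If $\Delta\ne0$, the pair is crepant birational to a pair on a Mori fibre space $\pi\colon Y\to Z$, which suggests an induction on the dimension. Mauri \cite[Theorem 1.1]{Mau20} computed $\D(Y,\Delta)$ when $(Y,\Delta)$ is $\Q$-factorial and dlt, and either $\rho(Y)\le2$ or $\dim Z\le2$. The dlt hypothesis is a real restriction, because the $K$-MMP does not preserve it. Later Mauri and Moraga showed that if the birational complexity is smaller than the dimension, then $\D(Y,\Delta)$ is a union of two collapsible subcomplexes, and so a sphere or a ball if it is a PL manifold \cite[Theorems 1.14 and 1.15]{MM24}.

We raise both of Mauri's bounds from two to four, and we also treat pairs which are not dlt and fibrations which are not extremal. A pair has \emph{maximal intersection} if its dual complex has dimension one less than the variety.

\begin{thm}\label{main}
Let $(Y,\Delta)$ be a logCY pair and $\pi\colon Y\to Z$ a contraction with general fibre $(F,\Delta_F)$. Then $\D(Y,\Delta)$ is PL-homeomorphic to $\Sph^m/\Gamma$, with $\Gamma\subset\operatorname{O}_{m+1}(\R)$ finite, in each of the following cases.
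\begin{enumerate}
\item $(Y,\Delta)$ is $\Q$-factorial dlt, $\pi$ is a Mori fibre space, and $\dim Z\le4$ or $\rho(Y)\le4$. If $(Y,\Delta)$ has maximal intersection, $\rho(Y)=5$ is also allowed.
\item $(F,\Delta_F)$ has maximal intersection, $\dim Z\le4$ and $\dim F\le4$.
\item $(F,\Delta_F)$ has maximal intersection, $\dim Z\le4$, and $(Y,\Delta)$ is $\Q$-factorial dlt with $\rho(Y/Z)\le4$.
\end{enumerate}
\end{thm}

Case (2) extends to towers of arbitrary dimension (Corollary \ref{tower}). Table \ref{table} gives the explicit answer in the first new instances of case (1).

\begin{table}[h]
\begin{tabular}{ll}
Hypothesis & PL-homeomorphism type of $\D(Y,\Delta)$\\ \hline
$\rho(Y)\le3$ & $\Ball^m,\ \Sph^m,\ \PP^2(\R)*\Sph^m$\\
$\rho(Y)\le4$ or $\dim Z\le3$ & $\Ball^m,\ \Sph^m,\ \PP^2(\R)*\Sph^m,\ \PP^2(\R)*\Ball^m,\ \PP^3(\R)*\Sph^m$
\end{tabular}
\vspace{0.2cm}
\caption{Dlt logCY pairs on Mori fibre spaces. Here $\Sph^{-1}=\emptyset$. Each family occurs.}\label{table}
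\end{table}

Theorem \ref{main} comes from a formula valid in every dimension. The canonical bundle formula induces a generalized pair on $Z$, whose dual complex we denote by $\D(Z)$. Let $\Lambda$ be the finite monodromy group of $\D(F,\Delta_F)$, and let $\widetilde Z\to Z$ be the corresponding Galois cover. It has a dual complex $\D(\widetilde Z)$ too; see \S\ref{generalities}.

\begin{thm}[Join formula]\label{join}
Let $(Y,\Delta)$ be a logCY pair and $\pi\colon Y\to Z$ a contraction. There is a PL-homeomorphism
\[
\D(Y,\Delta)\simeq\big(\D(\widetilde Z)*\D(F,\Delta_F)\big)/\Lambda
\]
if and only if
\begin{equation}\label{dimeq}
\dim\D(Y,\Delta)=\dim\D(Z)+\dim\D(F,\Delta_F)+1 .
\end{equation}
Equality \eqref{dimeq} holds if $(F,\Delta_F)$ has maximal intersection, and also if $(Y,\Delta)$ is $\Q$-factorial dlt and $\pi$ is a Mori fibre space.
\end{thm}

Theorem \ref{join} is proved in \S\ref{joinsection} and Theorem \ref{main} in \S\ref{applications}. Join decompositions of this kind were found for dlt Fano contractions in \cite[Proposition 24]{KX16}, and in \cite{Mau20}, where the twist by $\Lambda=\Z/2$ appears. In those cases the join can be read off the strata of $\Delta$. In general the fibres over the lc centres of $Z$ degenerate, and the homeomorphism has to be constructed.

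We do not answer the question of Koll\'ar and Xu in general. The join formula says nothing when $Z$ is a point, and \eqref{dimeq} can fail for an lc pair on a Mori fibre space (Example \ref{nonadditive}). Moreover, raising the bound on $\dim Z$ in Theorem \ref{main} would settle the question in dimension five (Remark \ref{sharp}).

The proof starts from the theorem of de Fernex, Koll\'ar and Xu that suitable steps of an MMP collapse the dual complex \cite[Theorem 19]{dFKX17}. In \S\ref{mmp} we show that, inside the dual complex of a Calabi--Yau pair, these collapses preserve regular neighbourhoods. The topological idea is Akin's notion of homogeneous collapse \cite{Aki69}. In \S\ref{degenerations} we use the birational models of \cite{KX16} and an MMP directed by a regular function to shrink the bounded part of the skeleton of a degeneration to a point. Finally, in \S\ref{joinsection} we build the homeomorphism one cone at a time, as in the theory of transverse cellular maps \cite{Coh67,Aki72}.

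\section{Notation: pairs with a group action}

\subsection{} We work over $\C$ with normal quasi-projective varieties and $\Q$-divisors, and we follow \cite{Kol13}. A \textbf{contraction} is a projective surjective morphism with connected fibres. A \textbf{Mori fibre space} is a contraction $Y\to Z$ with $\dim Z<\dim Y$, $\rho(Y/Z)=1$ and $-K_Y$ relatively ample. The \textbf{strata} of a dlt pair are its lc centres. An lc pair $(X,B)$ is \textbf{logCY over $S$} if $X$ is projective over $S$ and $K_X+B\sim_{\Q,S}0$.

Let $(X,B)$ be sub-lc, so that $B$ need not be effective. Its dual complex $\D(X,B)$ is that of the coefficient one part of the boundary on a crepant log resolution. The infinite cone over it, denoted $\Sk(X,B)$, is a space of monomial valuations whose rational rays are the lc places. Different resolutions, dlt models and crepant birational pairs give rational subdivisions of the same cone, hence PL-homeomorphic dual complexes \cite{dFKX17}. The link of the cell of a stratum $W$ is $\D(W,\Diff^*_WB)$. We omit the boundary from the notation when it is clear.

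\subsection{}\label{gmmp} Throughout, a finite group $G$ acts on all the objects, and maps are equivariant. A $G$-complex is \textbf{strict} if no two vertices of a cell lie in the same orbit. The stabilizer $G_\sigma$ of a cell $\sigma$ then fixes it pointwise. A dlt pair is \textbf{good} if its dual complex is strict and all invariant Weil divisors are $\Q$-Cartier.

By MMP we mean the $G$-MMP, obtained by running the MMP on the quotient pair and normalizing. It preserves good dlt pairs. Applied to an equivariant log resolution whose dual complex has been barycentrically subdivided, it produces good dlt modifications. For a good dlt pair $(X,\Delta)$ with a contraction to $S$, the MMP with scaling of an ample divisor terminates in the following cases.
\begin{enumerate}[label=(\alph*)]
\item If $K_X+\Delta$ is not pseudoeffective over $S$, it ends with a contraction of fibre type \cite[Corollary 1.3.3]{BCHM10}.
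\item If $K_X+\Delta\sim_{\Q,S}N\ge0$ and $N$ is very exceptional, it ends by contracting $N$ \cite[Theorems 1.8 and 3.4]{Bir12}. \emph{Very exceptional} means that $N$ does not dominate $S$ and that each prime divisor of $S$ is the image of a prime divisor not contained in $\Supp N$.
\end{enumerate}

\subsection{}\label{connect} We use two connectivity theorems for a dlt pair $(X,\Delta)$ and a contraction $c\colon X\to S$.
\begin{enumerate}[label=(\alph*)]
\item If $-(K_X+\Delta)$ is $c$-ample and $V$ is a reduced union of strata, then $\OO_S\to c_*\OO_V$ is surjective \cite[Theorem 11.1]{Fuj11}. In particular $V\to c(V)$ has connected fibres, and the image of a stratum is normal.
\item If $K_X+\Delta\sim_{\Q,S}0$ and $s\in S$, the minimal strata whose image contains $s$ are $\PP^1$-linked, hence birational to each other over $S$ \cite[Theorem 4.40]{Kol13}.
\end{enumerate}
Suppose in (b) that all strata dominate $S$. Together with \cite[Proposition 4.37]{Kol13}, it shows that $\D(X,\Delta)$ is a pseudomanifold. That is, it is equidimensional, a cell of codimension one lies in at most two maximal cells, and any two maximal cells are connected through cells of codimension one.

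\section{Notation: regular neighbourhoods}

\subsection{}\label{sign} Complexes are finite regular $\Delta$-complexes, and homeomorphisms are PL and equivariant. We write $CL$ for the cone over $L$, so $C\emptyset$ is a point. A pair $(N,L)$ \textbf{is a cone} if it is homeomorphic to $(CL,L)$.

Let $\chi,\chi'$ be invariant functions on a complex $\K$ which are linear on cells and have the same sign ($+$, $0$ or $-$) at each vertex. Cutting the cells along the two zero sets gives isomorphic cell complexes. Hence there is a homeomorphism of $\K$ which carries $\{\chi\ge0\}$ to $\{\chi'\ge0\}$ and is the identity on each cell where $\chi$ does not change sign.

For an invariant set of vertices $\A$, let $\K_\A$ be the subcomplex of the cells with all vertices in $\A$. Let $\chi_\A$ be linear on cells, equal to $1$ on $\A$ and to $-1$ on the other vertices. After subdivision, any invariant subpolyhedron $P$ has the form $\K_\A$. Its \textbf{regular neighbourhood} is $N(P)=\{\chi_\A\ge0\}$, with frontier $\{\chi_\A=0\}$. By the previous paragraph it is unique up to a homeomorphism of $\K$; cf.\ \cite[Theorem 3.8]{RS72}. It can also be computed as $\{\varphi\le\epsilon\}$, where $\varphi\ge0$ is an invariant PL function with zero set $P$ and $\epsilon$ is small. If $\A'$ is the complement of $\A$, then $\K$ is the union of $N(\K_\A)$ and $N(\K_{\A'})$ along their common frontier.

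\begin{defn}
We say that $P$ \textbf{shrinks} to $Q$ in $\K$ if a homeomorphism of $\K$ carries $N(P)$ to $N(Q)$. A fixed vertex $v$ is a \textbf{pole} if the closure of $\K\setminus N(v)$ is a cone over its frontier. In that case $\K\simeq\{v,v'\}*\Link(v)$.
\end{defn}

The next lemma is an equivariant form of homogeneous collapsing \cite{Aki69}.

\begin{lem}\label{collapse}
Let $P$ be an invariant subcomplex of a strict complex $\K$. Let $\sigma\neq\emptyset$ be a cell such that $\tau=\sigma*v$ is the only cell of $P$ properly containing it. Assume that $v$ is a pole of the $G_\sigma$-complex $\Link(\sigma,\K)$. Then $P$ shrinks to the subcomplex $Q$ obtained by removing the interiors of the translates of $\sigma$ and $\tau$.
\end{lem}

\begin{proof}
We use induction on $\dim\sigma$. Star $\sigma$ at its barycentre $x$, do the same for its translates, and then star all the cells outside $P$ in order of decreasing dimension. Now $P=\K_\A$ and $Q=\K_{\A\setminus Gx}$ for some $\A$. Put $\chi_+=\chi_\A$ and $\chi_-=\chi_{\A\setminus Gx}$. These functions agree outside the open stars of the points of $Gx$, which are disjoint.

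By hypothesis, with $L=\Link(\tau,\K)$,
\[
\big(\Link(x,\K),\Link(x,P)\big)\simeq\big(\partial\sigma*\{v,v'\}*L,\ \partial\sigma*v\big).
\]
On the right $v$ is a pole, and $\partial\sigma*v$ collapses to $v$ through the pairs $(\alpha,\alpha*v)$ with $\alpha\subset\partial\sigma$. The vertex $v$ is a pole of each $\Link(\alpha)$, so by induction $\partial\sigma*v$ shrinks to $v$. Hence there is a homeomorphism $\Link(x,\K)\simeq\{n,s\}*M$ which takes $\{\chi_\pm\ge0\}$ to $n*M$ and $\{\chi_\pm\le0\}$ to $s*M$.

Subdivide the link so that this map is linear on cells, and extend it conically. This identifies the star of $x$ with $[n,s]*M$, where $x$ is the midpoint of $[n,s]$. Let $\psi_\pm$ be the cellwise linear function with values $1,\pm1,-1$ at $n,x,s$ and $0$ on $M$. It has the same signs as $\chi_\pm$ at all vertices of the subdivided star. Moreover $\{\psi_\pm\ge0\}=[n,y_\pm]*M$ for interior points $y_\pm$ of $[n,s]$. Combining \S\ref{sign} with a homeomorphism of $[n,s]$ which fixes the ends and takes $y_+$ to $y_-$, we get a homeomorphism of the star which carries $\{\chi_+\ge0\}$ to $\{\chi_-\ge0\}$. It is the identity on the link, so it extends equivariantly to $\K$.
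\end{proof}

\begin{lem}\label{collar}
Let $P$ be an invariant subcomplex of a strict complex $\K$. If $(\Link(w,\K),\Link(w,P))$ is a $G_w$-cone for each vertex $w$ of $P$, then $N(P)\simeq P\times[0,1]$, the two ends being $P$ and the frontier.
\end{lem}

\begin{proof}
The infinite cone over $CL$ is the product of $\R_{\ge0}$ and the infinite cone over $L$. So every point $p\in P$ has a $G_p$-invariant local collar, which we may take disjoint from its other translates. A locally collared subpolyhedron is collared \cite[Theorem 2.25]{RS72}. The proof composes finitely many pushes, each supported in a local collar. Performing each push on all translates at once gives an equivariant collar. Its coordinate is a function $\varphi$ as in \S\ref{sign}.
\end{proof}

\section{Dual complex of logCY pairs along a minimal model program}\label{mmp}

The first lemma is the combinatorial content of \cite[Theorem 19]{dFKX17}. We prove it in the form we need. In it, $X$ itself counts as a stratum.

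\begin{lem}\label{pairing}
Let $(X,\Delta)$ be a good dlt pair and $c\colon X\to T$ the contraction of a $(K_X+\Delta)$-negative extremal ray $R$. Let $\Ex$ be the union of the contracted curves. Let $D_0$ be the sum of an orbit of components of $\rd\Delta$, and assume $D_0\cdot R>0$. Then $W\mapsto W\cap D_0$ is a bijection from the strata in $\Ex$ not contained in $D_0$ to the strata in $\Ex\cap D_0$, and $c(W\cap D_0)=c(W)$.
\end{lem}

\begin{proof}
We use \S\ref{connect}(a) repeatedly. Let $W\subset\Ex$ with $W\not\subset D_0$. Every fibre of $c$ meeting $W$ meets $D_0$, and $W\cup D_0$ has connected fibres. So $c(W\cap D_0)=c(W)$. As $W\cap D_0$ has connected fibres, it is connected, and so it is a single stratum.

The map is injective. For surjectivity, it suffices to show that a maximal stratum $W'$ in $\Ex$ is not contained in $D_0$. Suppose it is. Then $c$ is birational. Let $x$ be the generic point of $W'$ and $y=c(x)$. Every stratum properly containing $W'$ maps birationally onto a normal variety. Let $W$ be the one such that $W'$ is a component of $W\cap D_0$. Over a neighbourhood of $y$ the divisor $W'=W\cap D_0$ is relatively ample, so by the negativity lemma it is not $c|_W$-exceptional. Hence $W'$ is finite over $y$.

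Let $V\supset W'$ be a minimal stratum whose fibre $V_y$ has positive dimension at $x$. If $W'$ were a divisor in $V$, then $V\to c(V)$ would be an isomorphism over the codimension one point $y$. So $x$ lies on two strata $V_1,V_2$ which are divisors in $V$. By minimality and connectedness they are finite over $y$. Thus $V_1\cup V_2\to T$ is a closed immersion near $y$, and its fibre is the reduced point $x$. The maximal ideal of $\OO_{V_y,x}$ is therefore generated by the product of the equations of $V_1$ and $V_2$. By Nakayama's lemma it is zero, a contradiction.
\end{proof}

Now let $(X,B)$ be a good dlt pair, logCY over $S$, and put $\K=\D(X,B)$. Let $H$ and $A$ be small effective invariant divisors such that $\Supp H\subset\rd B$ and $\Supp A$ contains no stratum. Then $\Delta=B-H+A$ is dlt. Consider a $(K_X+\Delta)$-MMP over $S$, with models $X_i$ and extremal rays $R_i$. A birational step raises the discrepancies over its exceptional locus and is an isomorphism elsewhere. So $\D(X_{i+1},\Delta_{i+1})$ is obtained from $\D(X_i,\Delta_i)$ by removing the cells of the strata in $\Ex$, and all these are subcomplexes of $\K$. Fix an invariant set $\A$ of components of $\rd\Delta$, and put $P_i=\K_\A\cap\D(X_i,\Delta_i)$.

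\begin{prop}\label{shrink}
Suppose that $R_i$ is positive on an orbit in $\A$. If the step is birational, then $P_i$ shrinks to $P_{i+1}$ in $\K$. If it is of fibre type, then $P_i$ shrinks to a fixed vertex.
\end{prop}

\begin{prop}\label{pole}
Let $(W,B_W)$ be logCY over $T$, and let $D$ be an invariant $\Q$-Cartier component of $\rd{B_W}$ which dominates $T$. Suppose that there are effective invariant $\Q$-Cartier divisors $H,H'$, supported on $\rd{B_W}-D$, such that
\begin{enumerate}[label=(\roman*)]
\item $H\equiv_T\lambda D$ with $\lambda>0$;
\item every lc centre other than $D$ lies in $\Supp H'$.
\end{enumerate}
Then $D$ is a pole of $\D(W,B_W)$.
\end{prop}

\begin{proof}[Proof of Propositions \ref{shrink} and \ref{pole}]
We prove both by induction on the dimension.

\textbf{Step 1.} \emph{Proposition \ref{pole} in dimension $<n$ implies Proposition \ref{shrink} in dimension $n$.}
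Let $c$ be the contraction of $R_i$ and $D_0$ the positive orbit. By Lemma \ref{pairing}, the cells of $P_i$ whose strata lie in $\Ex$ come in pairs $(\sigma,\sigma*v)$ with $v$ in $D_0$. We remove the pairs with $\sigma\ne\emptyset$ in order of decreasing dimension. This is a sequence of elementary collapses, ending in $P_{i+1}$, or in the single vertex $D_0$ if $c$ is of fibre type. By Lemma \ref{collapse} it suffices to show that $v$ is a pole of $\Link(\sigma,\K)$.

Let $W\subset X_i$ be the stratum of $\sigma$, and put $D=W\cap D_0$. Neither $W$ nor $D$ lies in $\Supp(A_i+H_i)$. Set
\[
B_W=\Diff^*_W(B_i-H_i)+H_i|_W .
\]
The map $(X,B)\dashrightarrow(X_i,B_i)$ is crepant, and it is an isomorphism at the generic point of $W$. So $(W,B_W)$ is lc, with dual complex $\Link(\sigma,\K)$. Intersections of lc centres of $(X_i,B_i)$ are unions of lc centres, and those properly contained in $W$ are lc centres of $(W,B_W)$ \cite[Corollaries 4.41 and 4.42]{Kol13}. Hence $H_i|_W$ is supported on $\rd{B_W}-D$.

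Since $D$ dominates $c(W)$, contracted curves cover $W$, so $A_i\cdot R_i\ge0$. As $(A_i-H_i)\cdot R_i<0$, we get $H_i\cdot R_i>0$. Thus (i) holds over $c(W)$ for $H_i|_W$. An lc centre of $(W,B_W)$ outside $\Supp H_i$ is a stratum of $\Delta_i$. So (ii) holds if we add to $H_i|_W$ the restrictions of the orbits in $\rd{\Delta_i}-D_0$ which do not contain $W$. Proposition \ref{pole} now applies to the group $G_\sigma$.

\textbf{Step 2.} \emph{Proposition \ref{shrink} in dimension $n$ implies Proposition \ref{pole} in dimension $n$.}
Let $\mu\colon(X,B)\to(W,B_W)$ be a good dlt modification, with dual complex $\K$, and let $D_X$ be the strict transform of $D$. Let $\A$ be the set of components of $\mu^*D$, and $\A'$ the set of the other components of $\rd B$.

Write $\mu^*H'=E+H''$, with $E$ supported on $\A$ and $H''$ on $\A'$. By (ii), the components of $E$ are all the members of $\A$ except $D_X$, and these are exceptional. The $(K_X+B-\epsilon H'')$-MMP over $W$ is an $E$-MMP, so it contracts $E$. Each of its rays is negative on $E$ and trivial on $\mu^*D$, hence positive on an orbit in $\A$. So $\K_\A$ shrinks to the vertex $D$.

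Start again from $X$ and run the $(K_X+B-\epsilon D_X)$-MMP over $W$. It contracts $\mu^*D-D_X$ and is an isomorphism away from this divisor, so it does not affect $\K_{\A'}$. On the resulting model the transform of $D$ equals its pull-back. By (i), it is numerically equivalent over $T$ to an effective divisor supported on $\A'$. Continue the MMP over $T$. As $D$ dominates $T$, it ends with a contraction of fibre type. All these further rays are positive on $D$, hence on an orbit in $\A'$. So $\K_{\A'}$ shrinks to a vertex, and $N(\K_{\A'})$ is a cone over its frontier. Since $\K=N(\K_\A)\cup N(\K_{\A'})$, the vertex $D$ is a pole.
\end{proof}

The following consequence is needed only for the statements on Picard numbers. It should be compared with \cite[Theorem 1.14]{MM24}.

\begin{cor}\label{relations}
Let $(X,B)$ be logCY over $S$, with all lc centres dominating $S$. Suppose that there are $k$ linearly independent invariant $\Q$-Cartier divisors, supported on $\rd B$ and numerically trivial over $S$. Then
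\[
\D(X,B)\simeq\Sph^{k-1}*\D(X',B'),
\]
where $G$ acts trivially on the sphere, and $(X',B')$ is obtained by passing $k$ times to a boundary component of a dlt modification. In particular $\dim X'=\dim X-k$.
\end{cor}

\begin{proof}
Call such divisors relations. We may assume that $(X,B)$ is good dlt and $k\ge1$. Write a nonzero relation as $E^+-E^-$, with $E^\pm$ effective and without common components. Both are nonzero, because all components dominate $S$. Let $\A$ be the set of components of $E^+$ and $\A'$ its complement.

The $(K_X+B-\epsilon E^-)$-MMP ends with a contraction of fibre type, and all its rays are positive on $E^+$. So $\K_\A$ shrinks to a fixed vertex $v$. Similarly, the $(K_X+B-\epsilon E^+)$-MMP shrinks $\K_{\A'}$ to a vertex. Hence $v$ is a pole, and $\D(X)\simeq\Sph^0*\D(B_v)$, where $B_v$ is the corresponding component.

To conclude by induction, we check that the relations not involving $B_v$ restrict injectively to $B_v$. One which restricts to zero has coefficient zero at all vertices of some maximal cell $\sigma$. Let $\sigma'=\alpha*v'$ be another maximal cell, with $\alpha$ a facet of $\sigma$. On the stratum of $\alpha$ the relation restricts to the stratum of $\sigma'$, multiplied by the coefficient at $v'$. So this coefficient vanishes too. As $\D(X)$ is a pseudomanifold, the relation is zero.
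\end{proof}

\section{Generalities on the dual complex of lc-trivial fibrations}\label{generalities}

\subsection{} In this paper an \textbf{lc-trivial fibration} is a contraction $\pi\colon(X,B)\to Z$ such that $(X,B)$ is sub-lc, $K_X+B\sim_{\Q,Z}0$, and $B$ is effective on the generic fibre. The base need not be projective. This class is stable under birational and finite base change, with the crepant sub-boundary.

By the canonical bundle formula \cite[Theorem 3.6]{FG14}, on any sufficiently high smooth model $Z'$ of $Z$ the discriminant $B'$ is snc and determines the discriminants on higher models by crepant pull-back. The lc places of $(Z',B')$ are then exactly the non-trivial restrictions to $\C(Z)$ of the lc places of $(X,B)$. We put $\D(Z)=\D(Z',B')$ and $\Sk(Z)=\Sk(Z',B')$. Restriction of valuations gives a surjection
\[
\pi_*\colon\Sk(X)\to\Sk(Z).
\]
It is linear on the cones of a log resolution on which the local equations of $B'$ pull back to monomials times units.

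Strata and lc places are \textbf{horizontal} if they dominate $Z$, and \textbf{vertical} otherwise. The cone $\pi_*^{-1}(0)$ is the cone over the horizontal subcomplex $\Dh$. Let $d$ be the dimension of this cone. Fix a valuation of rational rank $d$ in it. Its centres on the various log resolutions and dlt models are minimal horizontal strata, crepant birational to one another. We denote any of them by $W$, so that $W=X$ if $d=0$.

\begin{defn}
The fibration $\pi$ is \textbf{additive} if all fibres of $\pi_*$ have dimension at most $d$. It is \textbf{split} if the generic fibres of the horizontal strata are geometrically irreducible, that is, if the monodromy on the dual complex of the general fibre is trivial.
\end{defn}

By \S\ref{connect}(b), each horizontal stratum of a dlt model of the generic fibre contains a stratum birational to $W$ over $Z$. Strata are normal, so $\pi$ is split as soon as $\C(Z)$ is algebraically closed in $\C(W)$. In general, let $W\to\widetilde Z\to Z$ be the Stein factorization. After base change to $\widetilde Z$ one component of $W$ becomes geometrically irreducible, so all strata do. Hence $\widetilde Z\to Z$ is the Galois cover defined by the monodromy; cf.\ \cite[Theorem 4.45]{Kol13}.

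The next lemma follows the proof of \cite[Theorem 1.1]{FG14}.

\begin{lem}\label{model}
Let $\pi$ be an lc-trivial fibration. There are an arbitrarily high model $Z'$, an open set $Z^m\subset Z'$ meeting all strata of $B'^{=1}$, and a good dlt pair $(X^m,B^m)$, logCY over $Z^m$ and crepant birational to $(X,B)$ over $Z^m$, such that:
\begin{enumerate}[label=(\roman*)]
\item the preimage of $B'^{=1}$ is contained in $\rd{B^m}$;
\item each horizontal divisor on $X^m$ is a divisor on $X$ or an lc place;
\item at the generic points of all lc centres, $X^m$ is isomorphic to a log resolution of $(X,B)$. This resolution can be chosen to extract finitely many given lc places and to resolve the divisors of finitely many given functions.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Z'$, an snc divisor $\Sigma\supset\Supp B'$, and a log resolution $(X',B_{X'})$ mapping to $Z'$, with strict dual complex. We may assume that the vertical part of $B_{X'}$ lies over $\Sigma$, and that the preimage of $\Sigma$ is part of the snc divisor on $X'$. Let $Z^m$ be the complement of $\Sigma-B'^{=1}$, and work over it.

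Define $\Theta$ from $B_{X'}$ as follows. Give coefficient $1$ to all divisors mapping into $B'^{=1}$. Give coefficient $1-\delta$, with $0<\delta\ll1$, to the horizontal exceptional divisors which are not lc places. Then $(X',\Theta)$ is dlt and $K_{X'}+\Theta\sim_{\Q,Z^m}N:=\Theta-B_{X'}\ge0$. The vertical part of $N$ is very exceptional, since each component of $B'^{=1}$ is the image of a component of $B_{X'}^{=1}$.

Run the MMP over $Z^m$ with scaling of an ample divisor. After finitely many steps $N$ is a limit of movable divisors. Its horizontal part, being exceptional over the generic fibre of $X$, has then been contracted. Its vertical part vanishes by \cite[Lemma 3.3]{Bir12}. The MMP is an isomorphism off $\Supp N$, which contains no stratum of $B_{X'}^{=1}$.
\end{proof}

Let $w$ be a rational ray of $\Sk(X)$ and $u=\pi_*w$. Choose a model as above on which $w$ is a divisor $E_w$, and $u$ is a divisor $Z_u$ if $u\ne0$. If $u=0$, put $Z_u=Z^m$. The cones over the links of $w$ and $u$ are $\Sk(E_w)$ and $\Sk(Z_u)$, where $Z_u$ has the boundary induced by $B'$. The map between them induced by $\pi_*$ is the restriction of valuations along $E_w\to Z_u$, as one sees on monomials.

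\begin{lem}\label{surjective}
Let $E$ be a stratum of $(X^m,B^m)$. Every stratum of $B'^{=1}$ contained in $\pi(E)$ is the image of a stratum contained in $E$. Consequently $\Sk(W)\to\Sk(Z)$ and $\Sk(E_w)\to\Sk(Z_u)$ are surjective.
\end{lem}

\begin{proof}
Let $V\subset\pi(E)$ be a stratum. As $\pi_*$ is surjective, $V$ is the image of some stratum of $X^m$. By \S\ref{connect}(b), all minimal strata whose image contains $V$ have image $V$, and one of them lies in $E$. For the last assertion, apply this to a model on which a given rational ray of the target is a divisor.
\end{proof}

\begin{lem}\label{heredity}
Let $\pi$ be split and additive.
\begin{enumerate}
\item Over each rational ray $u$ of $\Sk(Z)$ there is exactly one ray of $\Sk(W)$.
\item Each $E_w\to Z_u$ is a split additive lc-trivial fibration, and the cone attached to its base is $\Sk(Z_u)$.
\end{enumerate}
\end{lem}

\begin{proof}
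Suppose $u\ne0$, and work on $X^m$ near the fibre over the generic point of $Z_u$. The cone of a stratum with image $Z_u$ maps onto $u$. By additivity such a stratum has codimension at most $d+1$.

By Lemma \ref{model}(i), the preimage of $Z_u$ in $W$ is a union of strata of codimension $d+1$. These are therefore minimal and disjoint. Since $\pi$ is split, $W\to Z^m$ has geometrically connected fibres. So there is exactly one such stratum, and it is geometrically irreducible over $\C(Z_u)$. This proves (1).

By \S\ref{connect}(b), every minimal stratum over $Z_u$ has codimension $d+1$ and is geometrically irreducible over $\C(Z_u)$. Hence $E_w\to Z_u$ is a split lc-trivial fibration whose horizontal cone has dimension $d$. Its cones are the quotients by $w$ of the cones of $\Sk(X)$ containing $w$, and passing to the quotient does not change the dimension of the kernel of $\pi_*$. So it is additive.

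If $u=0$, then $E_w\to Z^m$ is split by definition. It is additive because both $d$ and the dimensions of the kernels drop by one. The assertion on the base follows from Lemma \ref{surjective}.
\end{proof}

\section{Dual complex of degenerations of logCY pairs}\label{degenerations}

We need the main technical result of Koll\'ar and Xu (see \cite[Theorem 21]{KX16}) over a function field. Since it is stated there over $\C$, we include a proof.

\begin{prop}\label{kxmodel}
Let $(F,B)$ be a logCY pair over a finitely generated extension of $\C$. There are a crepant birational logCY pair $(F',B')$, whose prime divisors are divisors on $F$ or lc places, and a contraction $q\colon F'\to T$ such that:
\begin{enumerate}[label=(\roman*)]
\item every lc centre dominates $T$;
\item some effective $q$-ample divisor supported on $\rd{B'}$ contains all lc centres.
\end{enumerate}
The statement holds equivariantly, even if $G$ acts non-trivially on the ground field.
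\end{prop}

\begin{proof}
For the last assertion, apply the first to the quotient pair, normalize in the function field of $F$, and take the Stein factorization. So let $G$ be trivial.

Call $q\colon F'\to T$ \emph{admissible} if $F'$ is a crepant model with divisors as in the statement, $F'$ is of Fano type over $T$, and some effective $q$-ample divisor $H$ supported on $\rd{B'}$ contains all the lc centres dominating $T$. The identity of a $\Q$-factorial dlt modification is admissible. Choose an admissible $q$ with $\dim T$ minimal, and suppose that (i) fails.

Let $\mu\colon(F_1,B_1)\to(F',B')$ be a $\Q$-factorial dlt modification on which every vertical stratum lies in a vertical component of $\rd{B_1}$. Let $V\ne0$ be the sum of these components. Then $v(\mu^*H+V)>0$ for every lc place $v$.

Let $(F',\Theta')$ be klt with $-(K_{F'}+\Theta')$ $q$-ample. Let $A$ be the pull-back to $F_1$ of a divisor on $T$ so ample that $A+\mu^*H$ and $A-\mu^*(K_{F'}+\Theta')$ are pull-backs of ample divisors on $F'$. Fix $t_0$ such that $A-t_0V$ is not pseudoeffective. For $0<\eta\ll1$, let $\Theta$ be the crepant pull-back of $(1-\eta)B'+\eta\Theta'$. For $0\le t\le t_0$,
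\[
\eta(A-tV)\sim_\Q K_{F_1}+(\Theta-\eta tV)+\eta\big(A-\mu^*(K_{F'}+\Theta')\big)
\]
is the adjoint divisor of a klt pair with big boundary.

By \cite[Corollary 1.4.2]{BCHM10}, the $(A-t_0V)$-MMP with scaling of $V$ ends with a model $F_2$ carrying a contraction of fibre type. For some rational $\tau$, the map $F_1\dashrightarrow F_2$ is non-positive for $L=A-\tau V$, and $L$ is nef on $F_2$. On the fibres $L$ is trivial and $V$ is positive. We have $\tau>0$, because $A-tV$ is $\Q$-linearly equivalent to an effective divisor for small $t>0$.

By the base point free theorem, $L$ defines a contraction $q_2\colon F_2\to T_2$, and $F_2$ is of Fano type over $T_2$. Sections of multiples of $L$ come from $T$, so the function field of $T_2$ lies in that of $T$. Some component of $V$ dominates $T_2$, while none dominates $T$. Hence $\dim T_2<\dim T$.

On $F_1$ take $N\in|mL|$ and a general $M\in|m(A+\mu^*H)|$, with $m$ large and divisible. Write
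\[
M-N-m(\mu^*H+\tau V)=\operatorname{div}f .
\]
Then $v(f)<0$ for every lc place $v$. On the generic fibre of $q_2$ the divisor $N$ is zero, so there $f$ has poles only along the reduced boundary. As $M$ varies, these functions generate the function field.

A $\Q$-factorial dlt modification of $F_2$ is again of Fano type over $T_2$, and we have just seen that its reduced boundary is big over $T_2$. Let $F_3\to T_2$ be the ample model of this divisor. On its generic fibre $f$ is regular off $\rd{B_3}$, so all lc centres dominating $T_2$ lie in $\rd{B_3}$. Thus $F_3\to T_2$ is admissible, which contradicts the minimality of $\dim T$.
\end{proof}

For a cone $\sigma\subset\Sk(Z)$, let $\D_\sigma\subset\D(X)$ be the subpolyhedron corresponding to $\pi_*^{-1}(\sigma)$. It contains $\Dh$.

\begin{prop}\label{soul}
Let $\pi\colon(X,B)\to Z$ be a split additive lc-trivial fibration, and $u$ an invariant rational ray of $\Sk(Z)$. Then the closure of the complement of $N(\Dh)$ in $\D_u$ is a cone over its frontier.
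\end{prop}

\begin{proof}
\textbf{Step 1.} Apply Proposition \ref{kxmodel} to the generic fibre, and compactify the result equivariantly over $Z$. We may thus assume that $\pi$ factors through an lc-trivial fibration $X\to T$ with the same $\Dh$ and the same $W$. By Lemma \ref{surjective}, $\Sk(W)\to\Sk(T)$ is surjective. By Lemma \ref{heredity}(1), there is then a unique ray $u'$ of $\Sk(T)$ over $u$, and so $\D_u=\D_{u'}$.

Replace $(Z,u)$ by $(T,u')$. Now the reduced boundary of the generic fibre supports an effective invariant ample divisor which contains all lc centres. Let $U$ be the affine complement of that divisor. This is the only hypothesis used below.

\textbf{Step 2.} Taking the norm of a general section of a multiple of the ample divisor, we find $g_0\in\OO(U)^G$ with $v(g_0)<0$ for all horizontal lc places $v$.

There are also $g_1,\dots,g_s\in\OO(U)^G$ such that $v\mapsto(v(g_j))_j$ has finite fibres on $\Sk(X)$. Indeed, on each cone $v$ is determined by its values on finitely many rational functions $x$. By the Newton polygon, $v(x)$ is determined up to finitely many choices by the values of $v$ on the coefficients of $\prod_{\gamma\in G}(t-\gamma x)$. These coefficients are quotients of elements of $\OO(U)^G$.

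Replace $X$ by a model as in Lemma \ref{model} which resolves the divisors of all the $g_j$, and on whose base $u$ is a divisor $Z_u$. Shrink $Z$ around the generic point of $Z_u$, so that $\D(X)=\D_u$. Let $P$ be the subcomplex spanned by the components of $X_0=\pi^*Z_u$. We must show that $N(P)$ is a cone over its frontier.

Normalize the valuations in $P$ by $v(X_0)=1$. The functions $v(g_j)$ are linear on cells, and on each edge of $P$ one of them is non-constant. Choose general positive integers $a_j$, with $a_0$ much larger than the others, and put $f=\prod g_j^{a_j}$. Then $f$ has a pole along each horizontal component of $\rd B$, and $v(f)$ is non-constant on each edge of $P$.

\textbf{Step 3.} Write $\operatorname{div}f=A-H-V$. Here $V$ is supported on $X_0$, the divisor $H\ge0$ is supported on the horizontal part of $\rd B$, and $A$ is the remaining horizontal part. By Lemma \ref{model}(ii) and (iii), $A$ is effective and contains no stratum.

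Let $c$ be the largest number such that $V'=V-cX_0\ge0$. The components of $X_0$ outside $\Supp V'$ are the vertices of $P$ at which $v(f)$ is maximal. We have
\[
K_X+B-\epsilon H+\epsilon A\sim_{\Q,Z}\epsilon V',
\]
and $V'$ is very exceptional. So the MMP over $Z$ contracts $V'$. Each ray is negative on $V'$ and trivial on $X_0$, hence positive on an orbit of components of $X_0$. By Proposition \ref{shrink}, $P$ shrinks to the dual complex $P'\subset P$ of the special fibre of the last model. The function $v(f)$ is constant on $P'$, so $P'$ has no edges. As the special fibre is connected, $P'$ is a single vertex.
\end{proof}

\section{Dual complex of additive fibrations}\label{joinsection}

\begin{thm}\label{splitjoin}
Let $\pi\colon(X,B)\to Z$ be a $G$-equivariant split additive lc-trivial fibration. Then there is a $G$-equivariant PL-homeomorphism $\D(X)\simeq\D(Z)*\Dh$.
\end{thm}

\begin{proof}
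Choose strict rational simplicial subdivisions of $\Sk(X)$ and $\Sk(Z)$ such that $\pi_*$ maps cones onto cones. To obtain them, start from strict subdivisions on which $\pi_*$ is linear, and refine that of $\Sk(Z)$ until all images of cones are unions of cones. Pull it back to $\Sk(X)$, and triangulate without new rays, using an ordering of the orbits of rays. Scale the vertices so that each maps to a vertex or to $0$.

We use the same letter for a cell of $\D(Z)$ and for its cone. Let $\partial\D_\sigma$ be the union of the $\D_\tau$ over the proper faces $\tau$ of $\sigma$, including $\D_\emptyset=\Dh$. We claim that
\begin{equation}\label{claim}
(\D_\sigma,\partial\D_\sigma)\text{ is a $G_\sigma$-cone for every }\sigma\ne\emptyset .
\end{equation}
This implies the theorem. Indeed $\sigma*\Dh=C(\partial\sigma*\Dh)$. So the identity of $\Dh$ extends conically to compatible homeomorphisms $\D_\sigma\to\sigma*\Dh$, one orbit of cells at a time, in order of increasing dimension.

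We prove \eqref{claim}, for all subdivisions as above, by induction on $\dim X$. We may assume $G=G_\sigma$.

\textbf{Step 1.} \emph{The regular neighbourhood of $\partial\D_\sigma$ in $\D_\sigma$ is a collar.} Let $w$ be a vertex of $\partial\D_\sigma$ and $u=\pi_*w$. Then $\bar\sigma=\sigma/u$ is a nonzero cone of $\Sk(Z_u)$. The links of $w$ in $\D_\sigma$ and in $\partial\D_\sigma$ are the complexes $\D_{\bar\sigma}$ and $\partial\D_{\bar\sigma}$ of the fibration $E_w\to Z_u$. By Lemma \ref{heredity}(2) and induction, they form a $G_w$-cone. Now apply Lemma \ref{collar}.

\textbf{Step 2.} \emph{The rest of $\D_\sigma$ is a cone.} Let $u_1,\dots,u_k$ be the vertices of $\sigma$. On $\D_\sigma$, let $t_i$ be the sum of the barycentric coordinates at the vertices over $u_i$. Then $\partial\D_\sigma=\{\min t_i=0\}$. We must show that $M=\{\min t_i\ge\epsilon\}$ is a cone over $\dot M=\{\min t_i=\epsilon\}$.

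The cells of $\D_\sigma$ outside $\partial\D_\sigma$ are joins $\alpha=\alpha_1*\dots*\alpha_k*\alpha_0$, where $\alpha_i\ne\emptyset$ lies over $u_i$ for $i\ge1$, and $\alpha_0$ is horizontal or empty. Put $\Pi_\alpha=\alpha_1\times\dots\times\alpha_k$. Comparing faces gives isomorphisms of cell complexes
\[
(\alpha\cap M,\ \alpha\cap\dot M)\cong\Pi_\alpha\times(\sigma*\alpha_0,\ \partial\sigma*\alpha_0),
\]
which are compatible with $G$ and with inclusions of cells.

Now let $u=u_1+\dots+u_k$. The polyhedron $\D_u$ is the union of $\Dh$ and the cells $\Pi_\alpha*\alpha_0$. Let $N$ be the closure of the complement of $N(\Dh)$ in $\D_u$, and $\dot N$ its frontier. Then $(N,\dot N)$ is glued in the same way from the pairs $\Pi_\alpha\times(C\alpha_0,\alpha_0)$. The standard homeomorphism
\[
\sigma*\alpha_0=C(\partial\sigma*\alpha_0)\simeq C(\partial\sigma)\times C\alpha_0=\sigma\times C\alpha_0
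\]
is natural in $\alpha_0$. Therefore
\[
(M,\dot M)\simeq\big(\sigma\times N,\ (\partial\sigma\times N)\cup(\sigma\times\dot N)\big).
\]
By Proposition \ref{soul} this is a product of cones, hence a cone. Attaching the collar of Step 1 gives \eqref{claim}.
\end{proof}

\subsection{}\label{dltfibre} Let $(Y,\Delta)$ be a $\Q$-factorial dlt logCY pair on a Mori fibre space of relative dimension $r$, and let $h$ be the number of horizontal components of $\rd\Delta$. By \cite[Theorem 4.1 and \S5]{Mau20}, $\D(F,\Delta_F)$ is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a simplex with $h\le r$ vertices, possibly empty;
\item the boundary of an $r$-simplex, with $h=r+1$;
\item two $(r-1)$-simplices glued along their boundary, with $h=r$.
\end{enumerate}
The group $\Lambda$ is trivial, except that in case (c) it may be $\Z/2$, exchanging the two simplices.

\begin{proof}[Proof of Theorem \ref{join}]
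The necessity of \eqref{dimeq} is clear. We show first that \eqref{dimeq} is equivalent to additivity. Fix a model on whose cones $\pi_*$ is linear, and take $Z'$ so high that their images are unions of cones. By Lemma \ref{surjective}, minimal strata of $X^m$ map onto minimal strata of $B'^{=1}$. Both $\D(Y)$ and $\D(Z)$ are equidimensional \cite[Theorem 1.6]{FS23}. So on every maximal cone the kernel of $\pi_*$ has dimension $\dim\D(Y)-\dim\D(Z)$. This number is at least $d=\dim\D(F)+1$, and equality means that $\pi$ is additive.

Assume that $\pi$ is additive. Let $\widetilde Y$ be the normalization of the main component of $Y\times_Z\widetilde Z$, with the crepant sub-boundary. Its lc places are exactly the extensions of those of $Y$, and $\Lambda$ permutes the extensions of a valuation transitively. So $\D(Y)\simeq\D(\widetilde Y)/\Lambda$. The fibration $\widetilde Y\to\widetilde Z$ is split and additive, and its horizontal complex is $\D(F)$. The formula follows from Theorem \ref{splitjoin}.

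By Abhyankar's inequality, the fibres of $\pi_*$ have dimension at most $\dim F$. So $\pi$ is additive if $F$ has maximal intersection. For a dlt Mori fibre space this leaves case (a) of \S\ref{dltfibre}, where $d=h$. Each vertical component of $\rd\Delta$ is the pull-back of a $\Q$-Cartier $\Q$-divisor on $Z$. So the vertical coordinates of $w\in\Sk(Y)$ are determined by $\pi_*w$, and the fibres of $\pi_*$ have dimension at most $h$.
\end{proof}

\section{Dual complex of logCY pairs with small base or Picard number}\label{applications}

\begin{defn}
An action of $G$ on a polyhedron $\K$ is \textbf{linear} if there are finite groups $\Gamma_0\trianglelefteq\Gamma\subset\operatorname{O}_{m+1}(\R)$ and a PL-homeomorphism $\K\simeq\Sph^m/\Gamma_0$ under which $G$ acts through $\Gamma/\Gamma_0$.
\end{defn}

The diagonal action on a join of linear actions is linear. So is the induced action on the quotient by a normal subgroup. In particular, the quotient by a linear action has the form required in Theorem \ref{main}.

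\begin{lem}\label{lowdim}
Let $(X,B)$ be a logCY pair with $\dim X\le4$ or $\dim\D(X)\le2$. Then every PL action of a finite group on $\D(X)$ is linear.
\end{lem}

\begin{proof}
We have $\D(X)\simeq\Sph^m/\Gamma$ with $m\le3$. If $\dim X\le4$, this is \cite[Proposition 5]{KX16}. Otherwise $\D(X)$ is empty, one or two points, a segment, a circle, or a compact connected surface. In the last case $H^1(\D(X),\Q)=0$ by \cite[Theorem 2]{KX16}, so the surface is $\Sph^2$, $\Ball^2$ or $\PP^2(\R)$.

The lemma is clear for $m\le1$. For $m=2,3$, the space $M=\Sph^m/(\Gamma\cap\operatorname{SO}_{m+1})$ is a closed orientable manifold with finite fundamental group. Either $M=\D(X)$, or $M$ is the orientation double cover of $\D(X)$, branched along the boundary and at the non-manifold points. So the action lifts to an action of a finite extension of the group on the universal cover of $M$, which is $\Sph^m$. Such an action can be smoothed \cite{Lan18}. It is then conjugate to an orthogonal action: this is classical for $m=2$, and follows from geometrization for $m=3$ \cite{DL09}. The conjugacy can be taken PL, by the uniqueness of equivariant triangulations \cite{Ill78}.
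\end{proof}

\begin{lem}\label{base}
In the setting of Theorem \ref{join}, $\D(\widetilde Z)$ is the dual complex of a logCY pair on $\widetilde Z$. The pair can be chosen invariant under any finite group of automorphisms of $\widetilde Z$ preserving $\Sk(\widetilde Z)$, in particular under $\Lambda$.
\end{lem}

\begin{proof}
Take $W$ on a dlt modification of $(Y,\Delta)$. It is a logCY pair with a contraction to $\widetilde Z$, and by Lemma \ref{surjective} this contraction defines the same complex $\D(\widetilde Z)$. If $F$ has maximal intersection, then $W\to\widetilde Z$ is birational and we push the boundary forward.

In general the discriminant on $\widetilde Z$ is effective, and the moduli part is semiample on a sufficiently high model \cite[Theorem 1.5]{BFMT25}. Adding a general representative of the moduli part to the discriminant gives a logCY pair with the required lc places. Averaging the boundary over the group does not change them.
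\end{proof}

\begin{thm}\label{mfs}
Let $(Y,\Delta)$ be a $\Q$-factorial dlt logCY pair and $\pi\colon Y\to Z$ a Mori fibre space of relative dimension $r$. Then $\D(Y,\Delta)$ is PL-homeomorphic to one of
\[
\D(Z)*\Ball^{h-1},\qquad\D(Z)*\Sph^{r-1},\qquad\big((\D(\widetilde Z)*\Sph^0)/(\Z/2)\big)*\Sph^{r-2},
\]
where $\Ball^{-1}=\emptyset$. Moreover $\D(\widetilde Z)\simeq\Sph^{k-1}*\D'$ equivariantly for some $k\ge0$, where $\Lambda$ acts trivially on the sphere, $\dim\D'\le\rho(Y)-2$, and $\D'$ is the dual complex of a logCY pair of dimension $\dim Z-k$.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{join} and \S\ref{dltfibre}.

Let $e=\dim\Sk(Z)$. We claim that at least $e$ prime divisors on $Z$ are lc places. By \eqref{dimeq}, a minimal stratum of $Y$ lies in $e+d$ components of $\rd\Delta$. The vertical ones map onto distinct divisors of $Z$. There are at least $e$ of them, unless $h=r+1$ and the stratum lies in all the horizontal components. In that case there are $e-1$ of them, and a component of the intersection of the horizontal divisors maps onto one further divisor of $Z$. This is \cite[\S6.1(ii)--(iv)]{Mau20}, whose proof does not use the Picard number.

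The variety $Z$ is $\Q$-factorial with $\rho(Z)=\rho(Y)-1$. So these divisors satisfy at least $k=\max\{0,e-\rho(Z)\}$ independent numerical relations. Pull them back to the pair of Lemma \ref{base} and apply Corollary \ref{relations}. Then $\dim\D'=e-k-1\le\rho(Y)-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all cases Theorem \ref{join} applies. It suffices to show that $\Lambda$ acts linearly on $\D(\widetilde Z)$ and on $\D(F)$.

\emph{The base.} If $\dim Z\le4$, use Lemmas \ref{base} and \ref{lowdim}. In the remaining instances of (1), use Theorem \ref{mfs}. If $\rho(Y)\le4$, then $\dim\D'\le2$. If $\rho(Y)=5$ and $Y$ has maximal intersection, then $e=\dim Z$, so $\D'$ comes from a pair of dimension at most four. In both cases Lemma \ref{lowdim} applies to $\D'$.

\emph{The fibre.} In case (1) the action is linear by \S\ref{dltfibre}, and in case (2) by Lemma \ref{lowdim}. In case (3) we may assume $r=\dim F>4$. There are at least $r$ horizontal components of $\rd\Delta$, so they satisfy at least $r-4$ independent numerical relations over $Z$. Apply Corollary \ref{relations} to $\widetilde Y$ over a small invariant open subset of $\widetilde Z$. It gives $\D(F)\simeq\Sph^{r-5}*\D(F')$ equivariantly, where $F'$ is a logCY pair of dimension four. We conclude by Lemma \ref{lowdim}.
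\end{proof}

\begin{proof}[Proof of Table \ref{table}]
In Theorem \ref{mfs} we have $\dim\D'\le1$ for the first row and $\dim\D'\le2$ for the second. So $\D'$ is a sphere, a ball or $\PP^2(\R)$. If $\Lambda$ is trivial, we are done. Otherwise $\D(Y)$ is the join of a sphere with $Q=(\D'*\Sph^0)/\Lambda$.

If $\D'$ is a sphere or a ball, its infinite cone is $\R^a\times\R_{\ge0}^b$, with $b\le1$ and $a+b=\dim\D'+1$. The involution changes the sign of $j\le a$ coordinates. So the cone over $Q$ is
\[
\R^{a-j}\times\R_{\ge0}^b\times(\R^{j+1}/\pm1).
\]
For $j\le1$ we get a ball or a sphere. For $j=2$ we get the join of $\PP^2(\R)$ with a sphere or a ball, and the ball requires $\dim\D'=2$. For $j=3$ we get $\PP^3(\R)$.

If $\D'=\PP^2(\R)$ with the trivial action, then $Q=\PP^2(\R)*\Ball^0$. If the action is non-trivial, the cone over $Q$ is the quotient of $\R^4$ by $\operatorname{diag}(-1,-1,-1,1)$ and $\operatorname{diag}(1,1,-1,-1)$. The quotient by the second element is again $\R^4$, on which the first changes three signs. So $Q\simeq\PP^2(\R)*\Sph^0$.
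\end{proof}

\begin{exam}
Every family in Table \ref{table} occurs. Balls and spheres come from hyperplane arrangements in $\PP^r$. Let $V$ be the quotient of $(\PP^1)^3$, with its toric boundary, by the inversion of the torus. It is dlt with dual complex $\PP^2(\R)$. So $V\times\PP^r\to V$ gives $\PP^2(\R)*\Ball^m$ and $\PP^2(\R)*\Sph^m$.

Next, as in \cite[Example 7.4]{Mau20}, give $\PP^r$ the boundary
\[
(z_0z_1+z_2^2+\dots+z_r^2)\,z_2\cdots z_r=0 .
\]
For $j=2,3$, divide $(\PP^1)^j\times\PP^r$ by the involution which inverts the torus of $(\PP^1)^j$ and exchanges $z_0$ and $z_1$. The result is a dlt Mori fibre space with $\dim Z=j$ and $\rho(Y)=j+1$. Its dual complex is $\PP^j(\R)*\Sph^{r-2}$.
\end{exam}

\begin{cor}\label{tower}
Let $(Y,\Delta)$ be a logCY pair, and let $Y=Y_0\to Y_1\to\dots\to Y_s=\operatorname{Spec}\C$ be contractions of relative dimension at most four. Suppose that the general fibre of each $Y\to Y_i$ has maximal intersection. Then $\D(Y,\Delta)\simeq\Sph^m/\Gamma$ for a finite group $\Gamma\subset\operatorname{O}_{m+1}(\R)$.
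\end{cor}

\begin{proof}
We show by induction on $s$ that a finite group $G$ acting on the tower acts linearly on $\D(Y)$. Put $Z=Y_1$. The lifts of $G$ to $\widetilde Y$ form an extension $\widetilde G$ of $G$ by $\Lambda$. By Theorem \ref{splitjoin}, $\D(\widetilde Y)\simeq\D(\widetilde Z)*\D(F)$ equivariantly, and the action on $\D(F)$ is linear by Lemma \ref{lowdim}.

Give $\widetilde Z$ a $\widetilde G$-invariant pair as in Lemma \ref{base}. The valuations in $\Sk(Y)$ which are trivial on $\C(Y_i)$ form a cone of dimension $\dim Y-\dim Y_i$. Its image in $\Sk(Z)$ therefore has dimension at least $\dim Z-\dim Y_i$. So the Stein factorizations of the maps $\widetilde Z\to Y_i$ form a shorter tower of the same kind, and by induction the action on $\D(\widetilde Z)$ is linear.
\end{proof}

\begin{exam}\label{nonadditive}
Let $Y=\PP^2\times\PP^1\to Z=\PP^1$ and
\[
\Delta=\{s\,xyz+t\,g(x,y,z)=0\}+\{t=0\},
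\]
where $g$ is a general cubic. The first component is a smooth surface, and the second cuts a triangle of lines on it. So $(Y,\Delta)$ is logCY with maximal intersection, and $\dim\D(Y,\Delta)=2$. But $\D(Z)$ and $\D(F,\Delta_F)$ are points. Thus \eqref{dimeq} can fail for lc pairs on Mori fibre spaces.
\end{exam}

\begin{rmk}\label{sharp}
Let $(Z,B)$ be a $\Q$-factorial dlt logCY pair. Its product with $(\PP^1,0+\infty)$ is a dlt Mori fibre space over $Z$, whose fibre has maximal intersection and whose dual complex is $\D(Z,B)*\Sph^0$. The link of a point in a finite orthogonal quotient of a sphere is again such a quotient. So extending any case of Theorem \ref{main} to $\dim Z=5$ would answer \cite[Question 4]{KX16} for all logCY pairs of dimension five.
\end{rmk}

\end{document}
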